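\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cl}{\mathbf{c}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\sbE}{{\boldsymbol{E}}}
\newcommand{\sbF}{{\boldsymbol{F}}}
\newcommand{\sbG}{{\boldsymbol{G}}}
\newcommand{\Rig}{\Rightarrow}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\RO}{RO}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\begin{document}

\title[The Modal Logics of Tychonoff Spaces]{Weak Excluded Middle Laws and\\ the Modal Logics of Tychonoff Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weak excluded middle law, topological semantics, Tychonoff space, extremally disconnected space, finite model property, measurable cardinal}

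\begin{abstract}
Among the modal logics with the finite model property, we determine those that are logics of Tychonoff spaces. A normal extension of $\mathbf{S4}$ with this property is the logic of a Tychonoff space iff it is the logic of a $T_D$ space, iff its finite frames are closed under the addition of a root beneath a proper root cluster. There is a parallel result for extensions of $\mathbf{K4}$ in the derived set semantics. Every super-intuitionistic logic with the finite model property is the logic of a scattered Tychonoff space. All of this is proved in ZFC. In particular, the four-element Boolean frame has the same logic as a Tychonoff space of cardinality $\aleph_1$. That settles a problem left open by Bezhanishvili, Bezhanishvili, Lucero-Bryan and van Mill, who showed that a normal space with this logic exists iff there is a measurable cardinal.
\end{abstract}

\maketitle

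\section{Introduction}

McKinsey and Tarski \cite{MT44} showed in 1944 that, when $\Diamond$ is read as topological closure, the modal logic of the real line is $\mathbf{S4}$. Each space determines a normal extension of $\mathbf{S4}$ in the same way, and every Kripke complete extension arises thus, because a quasi-ordered set is topologized by its upward closed subsets. Such spaces are not $T_1$ unless they are discrete, however, and it is much harder to decide which logics belong to spaces with good separation properties.

For metrizable spaces the answer is a countable chain of logics \cite{BGL15}. For Tychonoff spaces the problem was taken up by G.~Bezhanishvili, N.~Bezhanishvili, Lucero-Bryan and van Mill. They treated several particular families of logics \cite{BBLM17,BBLM21b}, and they solved the problem above $\mathbf{S4.3}$, where the finite rooted frames are chains of clusters \cite{BBLM18}. Beyond $\mathbf{S4.3}$, an obstacle is presented already by the \emph{diamond}, i.e., the power set of a two-element set, ordered by inclusion. It is proved in \cite{BBLM21a} that
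\begin{equation}\label{measurable}
\begin{array}{l}
\textup{some normal space has the same logic as the diamond}\\
\textup{iff there exists a measurable cardinal,}
\end{array}
\end{equation}
and it is left open there whether `normal' can be weakened to `Tychonoff'.

We show here that it cannot (unless ZFC is inconsistent): ZFC supplies a Tychonoff space with the logic of the diamond, and the least cardinality of such a space is $\aleph_1$ (Theorem~\ref{diamond}). More generally, we solve the problem of Tychonoff completeness for all logics with the finite model property. The criterion found in \cite{BBLM18} above $\mathbf{S4.3}$ turns out to be correct for all of these, and no separation axiom between $T_D$ and complete regularity affects the outcome (Theorem~\ref{s4}). The corresponding result for the derived set semantics is Theorem~\ref{k4}. For super-intuitionistic logics, the finite model property suffices by itself (Theorem~\ref{si}). We make no claim about logics that lack this property.

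Our method has a parallel in the idea of L\'{a}vi\v{c}ka, Moraschini and Raftery \cite{LMR22} that a weak excluded middle law (WEML) need not be tied to a particular negation connective. In the presence of an inconsistency lemma, it says that each proper meet-irreducible deductive filter lies below a \emph{greatest} proper filter \cite[Thm.~6.3]{LMR22}. An arbitrary finite poset need not validate $\neg v\vee\neg\neg v$, but each of its elements is greatest among its own predecessors. We map a space onto the poset and impose a similar greatest filter condition on each fibre separately, with neighbourhood filters in the role of meet-irreducible ones. These relative laws force the space to validate the \emph{whole} logic of the poset (Theorem~\ref{transfer}).

The main task is to satisfy all of the relative laws at once in a zero-dimensional Hausdorff space (Theorem~\ref{main}). For this we adapt two known devices. One is the translation argument behind van Douwen's embedding of $P$-spaces into extremally disconnected spaces (see \cite{DvM82,vM84}), which we use with a parameter and iterate along a finite descending sequence of cardinals. The other, needed only for non-degenerate clusters, is the method of Juh\'{a}sz, Soukup and Szentmikl\'{o}ssy \cite{JSS06} for modifying independent families.

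\section{Preliminaries}

We work in ZFC, and refer to \cite{CZ97,Eng89} for modal logic and topology. Logics are assumed to be consistent, and modal logics to be normal.

A \emph{frame} $\sbF=\langle W,R\rangle$ will always be \emph{finite} and \emph{transitive}. Its logic is $\Log\sbF$, and it is a \emph{frame for} $\bL$ if $\bL\subseteq\Log\sbF$. An extension of $\mathbf{K4}$ has the \emph{finite model property} (FMP) if it is an intersection of logics of frames.

We write $a\leq b$ if $a=b$ or $aRb$, and we set $\overline{\sbF}=\langle W,\leq\rangle$ and $R[a]=\{b:aRb\}$. A \emph{root} is an element $r$ with $r\leq b$ for all $b$. The subframe on $\{b:a\leq b\}$ is denoted by $\sbF_a$, so $\Log\sbF=\bigcap_{a\in W}\Log\sbF_a$. The \emph{clusters} of $\sbF$ are the classes of the equivalence relation $a\leq b\leq a$; they are partially ordered by $\leq$. A cluster is \emph{degenerate} if it consists of one irreflexive point, and \emph{proper} if it has at least two elements. On a non-degenerate cluster, $R$ is the total relation. We obtain $\sbF^\bullet$ [$\sbF^\circ$] by adding a new irreflexive [reflexive] root strictly below all of $W$.

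For a subset $A$ of a space $X$, the closure of $A$ is $\cl A$, and its derived set is $\dr A=\{x:x\in\cl(A\setminus\{x\})\}$. Let $\mm$ be $\cl$ or $\dr$. The formulas valid in $X$, when $\Diamond$ is interpreted as $\mm$, form a logic $\Log_\mm X$. Truth at a point can be evaluated in any open neighbourhood of that point. So, validity passes to open subspaces, and the logic of a topological sum is the intersection of the logics of the summands. For this reason, nothing is gained by considering classes of spaces instead of single ones.

A space is $T_D$ if each point is closed in one of its open neighbourhoods. This happens iff $\Log_\dr X$ extends $\mathbf{K4}$; see \cite{BEG05}. A space is \emph{zero-dimensional} if it has a base of clopen sets. Zero-dimensional Hausdorff spaces are Tychonoff, and Tychonoff spaces are $T_1$, hence $T_D$. A space $X$ is \emph{extremally disconnected} if its open sets have open closures. Equivalently, its Heyting algebra of open sets validates $\neg v\vee\neg\neg v$, or again, $\Log_\cl X$ extends $\mathbf{S4.2}$.

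Given $f\colon X\to W$, we denote the fibre $f^{-1}[\{b\}]$ by $X_b$. We call $f$ an \emph{$\mm$--morphism onto} $\sbF$ if it is surjective and, for all $x\in X$ and $b\in W$,
\[
x\in\mm X_b \quad\textup{iff}\quad f(x)Rb.
\]
In this case $f^{-1}$ embeds the modal algebra of subsets of $\sbF$ into that of $X$, so $\Log_\mm X\subseteq\Log\sbF$. A $\dr$--morphism onto $\sbF$ is a $\cl$--morphism onto $\overline{\sbF}$. The next lemma is the usual Jankov--Fine argument, cf.\ \cite[Lem.~3.5]{BBLM17}.

\begin{lem}\label{jankov}
Let $X$ be a $T_D$ space and $\sbF$ a frame for $\Log_\mm X$, with root $r$. Then there are an open subspace $U$ of $X$, an $\mm$--morphism $f$ from $U$ onto $\sbF$, and a point $x\in U$, such that $f(x)=r$ and $\{x\}$ is closed in $U$.
\end{lem}
\begin{proof}
Take a variable $p_a$ for each $a\in W$. Let $\delta$ assert that exactly one of these holds, that $p_a\to\Diamond p_b$ whenever $aRb$, and that $p_a\to\neg\Diamond p_b$ for all other pairs $a,b$. The formula $p_r\wedge\delta\wedge\Box\delta$ is satisfiable in $\sbF$, and therefore at some point $x$ of $X$. For either choice of $\mm$, it follows that $\delta$ holds throughout an open neighbourhood $U$ of $x$, and we may shrink $U$ so that $\{x\}$ is closed in it. Let $f$ send each point of $U$ to the index of the variable true there. Then $f$ has the displayed property, by the choice of $\delta$. It is surjective, because $f(x)$ is a root.
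\end{proof}

The compact zero-dimensional Hausdorff space of ultrafilters on a set $D$ is denoted by $\beta D$. Its clopen sets are the sets $\{u:A\in u\}$, where $A\subseteq D$. We identify elements of $D$ with principal ultrafilters. An ultrafilter on $D$ is \emph{uniform} if all of its members have cardinality $|D|$. For $u\in\beta M$ and $w\in\beta N$, the ultrafilter $u\otimes w$ on $M\times N$ is defined by
\[
A\in u\otimes w \quad\textup{iff}\quad \{m\in M:A_m\in w\}\in u,
\]
where $A_m=\{n:\langle m,n\rangle\in A\}$. For fixed $w$, the map $u\mapsto u\otimes w$ is continuous and injective, hence a topological embedding. So is $w\mapsto m\otimes w$, for fixed $m\in M$.

Finally, $\RO(X)$ is the complete Boolean algebra of regular open subsets of $X$. The clopen sets form a subalgebra of it.

\section{Relative Weak Excluded Middle Laws}

Let $y$ be a point and $A$ a subset of a space $Y$. The \emph{trace of $y$ on $A$} is
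\[
\tr(y,A)=\{B\subseteq A: y\notin\dr(A\setminus B)\}.
\]
This is the filter on $A$ generated by the sets $(U\cap A)\setminus\{y\}$, where $U$ is a neighbourhood of $y$. It is proper iff $y\in\dr A$.

\begin{defn}
We say that $A$ \emph{has a WEML in} $Y$ if
\[
\dr B\cap\dr(A\setminus B)=\emptyset \quad\textup{for all } B\subseteq A.
\]
\end{defn}

The terminology is explained by the following elementary counterpart of the characterization in \cite{LMR22}.

\begin{lem}\label{weml}
The following conditions are equivalent.
\begin{enumerate}
\item\label{w1} $A$ has a WEML in $Y$.
\item\label{w2} For each $y\in\dr A$, there is a greatest proper filter on $A$ containing $\tr(y,A)$.
\item\label{w3} For each $y\in\dr A$, the filter $\tr(y,A)$ is an ultrafilter.
\end{enumerate}
If $Y$ is $T_1$ and $A$ is discrete, they hold iff the open sets of the subspace $\cl A$ validate $\neg v\vee\neg\neg v$.
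\end{lem}
\begin{proof}
Condition (\ref{w1}) says that every trace on $A$ contains $B$ or $A\setminus B$, for each $B\subseteq A$, so it amounts to (\ref{w3}). So does (\ref{w2}), because a proper filter is the intersection of the ultrafilters containing it.

Under the extra hypotheses, $A$ is a dense set of isolated points of $\cl A$. The closures of the open subsets of $\cl A$ are then just the sets $\cl B$, with $B\subseteq A$. Such a set is open in $\cl A$ iff it misses $\cl(A\setminus B)$, and $\cl B\cap\cl(A\setminus B)=\dr B\cap\dr(A\setminus B)$.
\end{proof}

\begin{defn}
An \emph{exact map} from $Y$ onto a frame $\sbF$ is a $\dr$--morphism, each of whose fibres has a WEML in $Y$.
\end{defn}

Thus, a surjection $f\colon Y\to W$ is exact iff, for all $y\in Y$ and $b\in W$,
\begin{equation}\label{exact}
\tr(y,Y_b) \textup{ is an ultrafilter if } f(y)Rb, \textup{ and is improper otherwise.}
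\end{equation}
Unlike an arbitrary $\dr$--morphism, an exact map bounds the logic of its domain from below as well as from above.

\begin{thm}\label{transfer}
Let $f$ be an exact map from a $T_1$ space $Y$ onto $\sbF$. For $a\in W$, let $\sbG_a$ be $\sbF_a$ if $a$ is irreflexive, and $(\sbF_a)^\bullet$ otherwise. Then
\[
\bigcap_{a\in W}\Log\sbG_a\subseteq\Log_\dr Y\subseteq\Log\sbF
\quad\textit{and}\quad
\bigcap_{a\in W}\Log\overline{\sbG_a}\subseteq\Log_\cl Y\subseteq\Log\overline{\sbF}.
\]
\end{thm}
\begin{proof}
The upper bounds hold because $f$ is a $\dr$--morphism.

Suppose a formula $\varphi$ fails at $y\in Y$ under a valuation $V$, in either semantics, and let $a=f(y)$. By (\ref{exact}) and the finiteness of $W$, there is an open neighbourhood $U$ of $y$ with two properties. First, $U\setminus\{y\}$ misses $Y_b$ whenever $b\notin R[a]$. Second, for $b\in R[a]$ and each variable $p$ of $\varphi$, the set $(U\cap Y_b)\setminus\{y\}$ is contained in or disjoint from $V(p)$.

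Whether or not $a$ is reflexive, $\sbG_a$ consists of $R[a]$ and an irreflexive root $r\notin R[a]$. Define $h(y)=r$, and $h(z)=f(z)$ for $z\in U\setminus\{y\}$. The point $y$ belongs to the derived set of $h^{-1}[\{b\}]$ for each $b\in R[a]$, but not to that of $h^{-1}[\{r\}]=\{y\}$. Every other point of $U$ has the open neighbourhood $U\setminus\{y\}$, on which $h$ agrees with $f$. So, $h$ is a $\dr$--morphism onto $\sbG_a$, and hence a $\cl$--morphism onto $\overline{\sbG_a}$.

On the variables of $\varphi$, the restriction of $V$ to $U$ is the inverse image under $h$ of a valuation in $\sbG_a$. Therefore, $\varphi$ fails in $\sbG_a$ or in $\overline{\sbG_a}$, according to the semantics.
\end{proof}

\begin{cor}\label{strict}
Let $f$ be an exact map from a $T_1$ space $Y$ onto an irreflexive frame $\sbF$. Then $\Log_\dr Y=\Log\sbF$ and $\Log_\cl Y=\Log\overline{\sbF}$, and $Y$ is scattered.
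\end{cor}
\begin{proof}
Here $\sbG_a=\sbF_a$ for all $a$. If $\emptyset\neq A\subseteq Y$, then any $y\in A$ for which $f(y)$ is maximal in $f[A]$ is isolated in $A$.
\end{proof}

\section{Clusters}

We first construct exact maps onto single clusters. For a reflexive singleton, a suitable domain is van Douwen's regular maximal space \cite{vD93}, and spaces serving a similar purpose for larger clusters appear in \cite{BBLM18}. We include a proof of the form that we need. Its first half follows the method of \cite{JSS06}.

\begin{lem}\label{cluster}
For each finite set $C\neq\emptyset$, there are a set $N$ and a subspace of $\beta N$ having an exact map onto $\langle C,C\times C\rangle$.
\end{lem}
\begin{proof}
Let $Q=\omega\times C$ and $Q_b=\omega\times\{b\}$. Consider families $\langle B_\xi:\xi<2^{\aleph_0}\rangle$ of subsets of $Q$. A \emph{cell} of such a family is a finite intersection of sets of the form $B_\xi$ or $Q\setminus B_\xi$, with distinct indices. Call the family \emph{free} if every cell meets every $Q_b$. Free families exist, because $\omega$ has an independent family of $2^{\aleph_0}$ subsets.

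Call $A\subseteq Q$ \emph{thin}, for a given free family, if it contains no set $U\cap Q_b$, where $U$ is a cell. In that case each set $(U\cap Q_b)\setminus A$ is infinite, since $U$ contains any finite number of pairwise disjoint cells. In particular, the sets $U\cap Q_b$ are infinite, so finite sets are thin.

List the pairs $\langle A,q\rangle$, where $A\subseteq Q$ and $q\in Q\setminus A$, in order type $2^{\aleph_0}$. Starting from a free family, we treat these pairs in turn. At each stage we \emph{freeze} finitely many indices, and sets with frozen indices are never altered afterwards.

If $A$ is not thin for the current family, freeze the indices of a cell that witnesses this. If $A$ is thin, choose an unfrozen index $\xi$, replace $B_\xi$ by $(B_\xi\setminus A)\cup\{q\}$, and freeze $\xi$. There is such an index, as fewer than $2^{\aleph_0}$ have been frozen. The family remains free, because nothing has changed outside $A\cup\{q\}$. At limit stages, and at the end, each $B_\xi$ has been altered at most once. Every cell of the resulting family is thus a cell of an earlier one, and freeness persists.

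Topologize $Q$ by taking the cells of the final family as a base. They are clopen, and each meets each $Q_b$ in an infinite set. Moreover,
\begin{equation}\label{thin}
\textup{every set that is thin for the final family is closed.}
\end{equation}
Indeed, let $A$ be such a set and $q\notin A$. When $\langle A,q\rangle$ was treated, $A$ was thin, for otherwise a witness to the contrary would have been frozen. So, some $B_\xi$ contains $q$ and misses $A$. By (\ref{thin}), singletons are closed, whence $Q$ is Hausdorff. Note also that nowhere dense sets are thin, since $U\cap Q_b$ is dense in $U$.

For $A\subseteq Q$, let $\rho(A)$ be the interior of $\cl A$. As in any space, $\rho$ sends finite unions to joins in $\RO(Q)$. If $A\subseteq Q_b$, then $\rho(A)$ and $\rho(Q_b\setminus A)$ are disjoint. Otherwise, $A$ and $Q_b\setminus A$ would both be dense in some cell $U$, making $A\cap U$ a thin dense proper subset of $U$, contrary to (\ref{thin}). Also, $\rho(U\cap Q_b)=U$ for all $U\in\RO(Q)$. Consequently, $\rho$ restricts to a Boolean homomorphism from the power set of $Q_b$ onto $\RO(Q)$.

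For each $q\in Q$, choose an ultrafilter $\pi_q$ of $\RO(Q)$ containing the clopen neighbourhoods of $q$. For $U\in\RO(Q)$, let $\widehat{U}=\{q:U\in\pi_q\}$. Then $U\subseteq\widehat{U}$, and if $U,V\in\RO(Q)$ are disjoint, so are $\widehat{U}$ and $\widehat{V}$. In particular, $\widehat{U}=U$ when $U$ is clopen. Let $Z$ be the set $Q$, with the finer topology whose base consists of the sets $\widehat{U}$. If $N$ is any one of the sets $Q_b$, then
\[
q\mapsto\{A\subseteq N:\rho(A)\in\pi_q\}
\]
embeds $Z$ into $\beta N$, because the inverse images of the clopen sets are exactly the sets $\widehat{U}$, and these separate points.

Every non-empty $\widehat{U}$ meets every $Q_b$ in an infinite set, so the projection $Z\to C$ is a $\dr$--morphism onto $\langle C,C\times C\rangle$. To see that it is exact, let $q\in Q$ and $A\subseteq Q_b$. Interchanging $A$ with $Q_b\setminus A$ if necessary, we may assume that $V=\rho(Q_b\setminus A)$ belongs to $\pi_q$. The neighbourhood $\widehat{V}$ of $q$ misses $\rho(A)$, so $\widehat{V}\cap A$ is contained in $A\setminus\rho(A)$, which is nowhere dense in $Q$. By (\ref{thin}), $(\widehat{V}\cap A)\setminus\{q\}$ is closed in $Q$, and hence in $Z$. Therefore, $q\notin\dr A$ in $Z$.
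\end{proof}

\begin{cor}\label{pointed}
Let $C$ be a cluster of a frame. Then there are a set $N$, a subspace $Z$ of $\beta N$ with an exact map onto the subframe $C$, and a point $z_0\in\beta N$, such that for each $b\in C$, the sets
\[
\{z\in Z_b:A\in z\}\qquad(A\in z_0)
\]
form a base for an ultrafilter $w_b$ on $Z_b$.
\end{cor}
\begin{proof}
If $C$ is degenerate, let $N$ be a singleton and $Z=\beta N=\{z_0\}$. Otherwise, delete one point $z_0$ from the space in Lemma~\ref{cluster}. What remains is an open subspace $Z$, on which the map is still exact, and $w_b=\tr(z_0,Z_b)$.
\end{proof}

\section{Families of Ultrafilters}

From now on, $\kappa$ is an infinite regular cardinal, and $\kappa^\sharp=(2^{<\kappa})^+$. Thus, $\kappa^\sharp$ is regular and exceeds $\kappa$, and $\omega^\sharp=\omega_1$. We identify the Cantor cube $2^H$ with the power set of $H$. For $x,J\subseteq H$, let
\[
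[x,J]=\{s\subseteq H:s\cap J=x\cap J\}.
\]
The sets $[x,J]$ with $|J|<\kappa$ form a clopen base for a topology, and we denote the resulting space by $2^H_\kappa$. The symbol $2^H$, without a subscript, refers to the usual topology, i.e., to $2^H_\omega$. Symmetric difference is written as $+$. Each translation $s\mapsto s+x$ is a homeomorphism of $2^H_\kappa$.

We need two classical results.

\begin{fact}\label{facts}\
\begin{enumerate}
\item\label{cc} \textup{(\cite[Lem.~VII.6.10]{Kun80})} Every family of pairwise disjoint non-empty open subsets of\/ $2^H_\kappa$ has cardinality at most $2^{<\kappa}$.
\item\label{sik} \textup{(\cite[\S\,33]{Sik69})} Every homomorphism from a subalgebra of a Boolean algebra into a complete Boolean algebra extends to the whole algebra.
\end{enumerate}
\end{fact}

For $\kappa=\omega$, the next lemma is essentially van Douwen's argument, mentioned in the introduction.

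\begin{lem}\label{lifting}
Let $S$ be a dense subset of\/ $2^H_\kappa$. There are ultrafilters $v_x$ on $S$, for $x\subseteq H$, with the following properties.
\begin{enumerate}
\item\label{l1} $[x,J]\cap S\in v_x$ whenever $|J|<\kappa$.
\item\label{l2} For each $A\subseteq S$, there exists $J\subseteq H$, with $|J|<\kappa^\sharp$, such that whenever $x\cap J=x'\cap J$, then $A\in v_x$ iff $A\in v_{x'}$.
\end{enumerate}
In particular, for $h\in H$, we have $\{s\in S:h\in s\}\in v_x$ iff $h\in x$.
\end{lem}
\begin{proof}
As $S$ is dense, $U\mapsto U\cap S$ embeds the clopen algebra of $2^H_\kappa$ into the power set of $S$. By Fact~\ref{facts}(\ref{sik}), there is a homomorphism $\phi$ from that power set to $\RO(2^H_\kappa)$, such that $\phi(U\cap S)=U$ for all clopen $U$. Choose an ultrafilter $\pi$ of $\RO(2^H_\kappa)$ that contains the clopen neighbourhoods of the point $\emptyset$, and define
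\[
v_x=\{A\subseteq S:\phi(A)+x\in\pi\}.
\]
This is an ultrafilter, since translation by $x$ induces an automorphism of $\RO(2^H_\kappa)$. Item (\ref{l1}) holds because $[x,J]+x=[\emptyset,J]$.

For (\ref{l2}), take a maximal family of pairwise disjoint basic sets $[x_k,J_k]$ inside $\phi(A)$. Their union $V$ is dense in $\phi(A)$, so $\phi(A)$ is the interior of $\cl V$. Let $J=\bigcup_kJ_k$. By Fact~\ref{facts}(\ref{cc}), $|J|\leq 2^{<\kappa}$. If $x\cap J=x'\cap J$, then translation by $x+x'$ maps $V$ onto itself. It therefore maps $\phi(A)$ onto itself, i.e., $\phi(A)+x=\phi(A)+x'$.
\end{proof}

The set $J$ in (\ref{l2}) does not depend on $x$. That allows us to carry an ultrafilter along as a parameter, however large its underlying set may be.

\begin{lem}\label{parameter}
For any sets $D\neq\emptyset$ and $I$, there are a set $S$, a function $\ell\colon S\to 2^I$ and a continuous map $e\colon\beta D\times 2^I_{\kappa^\sharp}\to\beta S$ with the following properties.
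\begin{enumerate}
\item\label{p1} $\{s\in S:\ell(s)\cap J=x\cap J\}\in e(u,x)$, for all $u,x$ and all $J\subseteq I$ with $|J|<\kappa$.
\item\label{p2} For each $B\subseteq D$, there exists $B^\dagger\subseteq S$ such that, for all $u,x$, we have $B^\dagger\in e(u,x)$ iff $B\in u$.
\end{enumerate}
\end{lem}
\begin{proof}
Form $H$ by adding to $I$ a new element $h_B$ for each $B\subseteq D$. For $k\in D$, let $\widetilde{k}=\{h_B:k\in B\}$. Apply Lemma~\ref{lifting} with $S=2^H$. Define $\ell(s)=s\cap I$, and for $u\in\beta D$, $x\subseteq I$ and $A\subseteq S$, let
\[
D(A,x)=\{k\in D:A\in v_{x\cup\widetilde{k}}\},\qquad e(u,x)=\{A\subseteq S:D(A,x)\in u\}.
\]
As $A\mapsto D(A,x)$ is a Boolean homomorphism, $e(u,x)$ is an ultrafilter.

Suppose $A\in e(u,x)$, and choose $J$ for $A$ as in Lemma~\ref{lifting}(\ref{l2}). If $x'\subseteq I$ agrees with $x$ on $J\cap I$, then $D(A,x')=D(A,x)$. So, $A\in e(u',x')$ for all such $x'$ and all $u'$ containing $D(A,x)$. This proves continuity.

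If $A$ is the set in (\ref{p1}), then $D(A,x)=D$, by Lemma~\ref{lifting}(\ref{l1}). For (\ref{p2}), let $B^\dagger=\{s:h_B\in s\}$. Then $D(B^\dagger,x)=B$ for all $x$.
\end{proof}

\section{Realizations of Frames}

We shall build an exact map by adding one cluster at a time, from below. Each point will have two coordinates. The first is an ultrafilter, which secures the relative WEMLs. The second is a label, which keeps the point away from the fibres that it should not approach.

\begin{defn}\label{realization}
A \emph{$\kappa$--realization} of a frame $\sbF$ consists of a subspace $Y$ of some product $\beta D\times 2^I$, an exact map $f$ from $Y$ onto $\sbF$, and a partition of $I$ into sets $I_C$, indexed by the clusters of $\sbF$, such that the second projection $g\colon Y\to 2^I$ has these properties:
\begin{enumerate}
\item\label{r1} $g$ is continuous as a map into $2^I_\kappa$;
\item\label{r2} for each $y\in Y$, the cluster of $f(y)$ is the greatest cluster $B$ such that $g(y)\cap I_B\neq\emptyset$.
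\end{enumerate}
\end{defn}

Here $Y$ inherits the ordinary compact product topology, so (\ref{r1}) is a real restriction when $\kappa>\omega$. Each application of Lemma~\ref{parameter} weakens it from $\kappa^\sharp$ to $\kappa$, which is why the following theorem must be proved for all $\kappa$ simultaneously.

\begin{thm}\label{main}
Every frame has a $\kappa$--realization, for every infinite regular $\kappa$. In particular, every frame is the image of a zero-dimensional Hausdorff space under an exact map.
\end{thm}
\begin{proof}
We use induction on the number of clusters. It is convenient to start from the empty frame, for which we take $Y=I=\emptyset$ and let $D$ be a singleton.

Let $C$ be a maximal cluster of $\sbF$. By the induction hypothesis, the subframe on $W\setminus C$ has a $\kappa^\sharp$--realization
\[
Y'\subseteq\beta D'\times 2^{I'},
\]
with exact map $f'$, second projection $g'$ and partition sets $I_B$ ($B\neq C$). Choose $S,\ell,e$ for $D'$ and $I'$ by Lemma~\ref{parameter}, and choose $N,Z,z_0$ and the ultrafilters $w_b$ for $C$ by Corollary~\ref{pointed}. Let $I_C$ be a set of cardinality $\kappa$, disjoint from $I'$, and let $t$ be a uniform ultrafilter on $I_C$. Define
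\[
I=I'\cup I_C,\qquad K=\bigcup_{B<C}I_B,\qquad M=S\times I_C,\qquad D=M\times N.
\]

We first move $Y'$ into $\beta D\times 2^I$. For $y\in Y'$, let
\[
\mu_y=e(y)\otimes t\in\beta M \quad\textup{and}\quad \iota(y)=\langle\mu_y\otimes z_0,\,g'(y)\rangle.
\]
By Definition~\ref{realization}(\ref{r1}), the inclusion of $Y'$ into $\beta D'\times 2^{I'}_{\kappa^\sharp}$ is continuous. So, $e$ is continuous on $Y'$, and hence so is $\iota$. For $y=\langle u,x\rangle\in Y'$ and $B\subseteq D'$, Lemma~\ref{parameter}(\ref{p2}) gives
\[
B\in u \quad\textup{iff}\quad B^\dagger\times I_C\times N\in\mu_y\otimes z_0.
\]
As $\iota$ also preserves $x$, every basic clopen subset of $Y'$ is the inverse image under $\iota$ of a clopen set. Thus, $\iota$ is a topological embedding.

Next, we add the points that will lie over $C$. For $m=\langle s,i\rangle\in M$ and $z\in Z$, let
\[
\theta(m,z)=\langle m\otimes z,\,(\ell(s)\cap K)\cup\{i\}\rangle.
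\]
The map $\theta$ is injective. Let $T=\theta[M\times Z]$ and $Y=\iota[Y']\cup T$, and let $g$ be the second projection on $Y$. A point $y$ of $Y$ belongs to $T$ iff $g(y)$ meets $I_C$. So, $T$ is open in $Y$ and disjoint from $\iota[Y']$. From now on we identify $Y'$ with $\iota[Y']$.

Extend $f'$ to a surjection $f\colon Y\to W$ by setting $f(\theta(m,z))=b$ when $z\in Z_b$. Definition~\ref{realization}(\ref{r2}) holds by the choice of $K$. It remains to verify, at each $y\in Y$, both (\ref{exact}) and the continuity of $g\colon Y\to 2^I_\kappa$.

Suppose $y=\theta(m,z)\in T$. The set $\theta[\{m\}\times Z]$ consists of the points of $T$ whose first coordinate contains $\{m\}\times N$, so it is open in $Y$. On this set $g$ is constant, and $\theta(m,-)$ is a homeomorphism from $Z$ onto it. As $C$ is maximal, $R[f(y)]\subseteq C$. Both requirements at $y$ now follow, because the map from $Z$ onto $C$ is exact.

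Suppose instead that $y\in Y'$, and let $B$ be the cluster of $f(y)$. Because $\iota$ is an embedding, (\ref{exact}) holds at $y$ for all $b\notin C$, and the restriction of $g$ to $Y'$ is continuous into $2^I_\kappa$. So, we need only examine how the neighbourhoods of $y$ meet $T$.

If $B\not<C$, choose $i\in g(y)\cap I_B$. Then $i\notin K\cup I_C$, so the neighbourhood $\{y'\in Y:i\in g(y')\}$ of $y$ misses $T$. Since $f(y)$ is related to no element of $C$, there is nothing more to prove in this case.

Assume, therefore, that $B<C$. Then $f(y)Rb$ for all $b\in C$, and $g(y)\subseteq K$, by Definition~\ref{realization}(\ref{r2}). Each $A\in\mu_y\otimes z_0$ determines a neighbourhood $O_A=\{\langle u,x\rangle\in Y:A\in u\}$ of $y$, and
\begin{equation}\label{section}
\theta(m,z)\in O_A \quad\textup{iff}\quad A_m\in z.
\end{equation}
Given $J\subseteq I$ with $|J|<\kappa$, consider
\[
A=\{s\in S:\ell(s)\cap J=g(y)\cap J\}\times(I_C\setminus J)\times N.
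\]
This set belongs to $\mu_y\otimes z_0$, by Lemma~\ref{parameter}(\ref{p1}) (applied to $J\cap I'$) and the uniformity of $t$. If $y'=\theta(\langle s,i\rangle,z)\in O_A$, then
\[
g(y')\cap J=\ell(s)\cap K\cap J=g(y)\cap K\cap J=g(y)\cap J.
\]
This establishes the continuity of $g\colon Y\to 2^I_\kappa$ at $y$. Applied to finite sets $J$, it also shows that every neighbourhood of $y$ contains $O_A\cap T$ for some $A\in\mu_y\otimes z_0$.

Let $b\in C$, and use $\theta$ to identify $Y_b$ with $M\times Z_b$. By the last observation and (\ref{section}), $\tr(y,Y_b)$ is generated by the sets
\[
A^b=\{\langle m,z\rangle\in M\times Z_b:A_m\in z\}\qquad(A\in\mu_y\otimes z_0).
\]
We claim that it is the ultrafilter $\mu_y\otimes w_b$. Each $A^b$ belongs to $\mu_y\otimes w_b$, because $A_m\in z_0$ implies $(A^b)_m\in w_b$. Conversely, let $P\in\mu_y\otimes w_b$. Whenever $P_m\in w_b$, Corollary~\ref{pointed} lets us choose $A_m\in z_0$ such that $\{z\in Z_b:A_m\in z\}\subseteq P_m$. For all other $m$, let $A_m=\emptyset$. The set $A\subseteq D$ with these sections belongs to $\mu_y\otimes z_0$, and $A^b\subseteq P$. This proves the claim, and with it (\ref{exact}).
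\end{proof}

\section{Extensions of $\mathbf{K4}$}

No point $x$ belongs to $\dr\{x\}$, so the derived set semantics can always distinguish a point from its surroundings. For transitive logics with the FMP, that is the only obstruction to completeness, even with respect to Tychonoff spaces.

\begin{thm}\label{k4}
Let\/ $\bL$ be an extension of\/ $\mathbf{K4}$ with the FMP. Then the following conditions are equivalent.
\begin{enumerate}
\item\label{k1} $\bL=\Log_\dr X$ for some topological space $X$.
\item\label{k2} Whenever $\sbF$ is a frame for\/ $\bL$ with a reflexive root, then $\sbF^\bullet$ is a frame for\/ $\bL$.
\item\label{k3} $\bL=\Log_\dr Y$ for some zero-dimensional Hausdorff space $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
(\ref{k1})$\:\Rig\:$(\ref{k2}): As $\bL$ extends $\mathbf{K4}$, the space $X$ is $T_D$. Let $r$ be a reflexive root of $\sbF$, and choose $U,f,x$ as in Lemma~\ref{jankov}. Since $R[r]=W$, we have $x\in\dr(U_b\setminus\{x\})$ for all $b\in W$. Redefine $f(x)$ to be the new root of $\sbF^\bullet$. Because $x\notin\dr\{x\}$ and $U\setminus\{x\}$ is open, the result is a $\dr$--morphism onto $\sbF^\bullet$. Thus, $\bL\subseteq\Log_\dr U\subseteq\Log\sbF^\bullet$.

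(\ref{k2})$\:\Rig\:$(\ref{k3}): For each frame $\sbF$ for $\bL$, up to isomorphism, Theorem~\ref{main} provides a zero-dimensional Hausdorff space $Y(\sbF)$ with an exact map onto $\sbF$. By (\ref{k2}), the frames $\sbG_a$ of Theorem~\ref{transfer} are frames for $\bL$, so
\[
\bL\subseteq\Log_\dr Y(\sbF)\subseteq\Log\sbF.
\]
By the FMP, the topological sum of the spaces $Y(\sbF)$ has logic $\bL$.

(\ref{k3})$\:\Rig\:$(\ref{k1}) is trivial.
\end{proof}

The frames for the provability logic $\mathbf{GL}$ are irreflexive, so (\ref{k2}) is vacuous for its extensions. With Corollary~\ref{strict}, the proof above yields the following.

\begin{cor}
Every extension of\/ $\mathbf{GL}$ with the FMP is $\Log_\dr Y$ for some scattered zero-dimensional Hausdorff space $Y$.
\end{cor}

\section{Extensions of $\mathbf{S4}$}

The next notion was introduced in \cite{BBLM18} for extensions of $\mathbf{S4.3}$.

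\begin{defn}
An extension $\bL$ of $\mathbf{S4}$ is \emph{Zemanian} provided that, whenever a frame $\sbF$ for $\bL$ has a root lying in a proper cluster, then $\sbF^\circ$ is also a frame for $\bL$.
\end{defn}

Every extension of Grzegorczyk's logic $\mathbf{Grz}$ is Zemanian, as its frames have no proper clusters. On the other hand, $\mathbf{S5}$ is not Zemanian.

\begin{thm}\label{s4}
Let\/ $\bL$ be an extension of\/ $\mathbf{S4}$ with the FMP. Then the following conditions are equivalent.
\begin{enumerate}
\item\label{s1} $\bL=\Log_\cl X$ for some $T_D$ space $X$.
\item\label{s2} $\bL$ is Zemanian.
\item\label{s3} $\bL=\Log_\cl Y$ for some zero-dimensional Hausdorff space $Y$.
\item\label{s5} $\bL=\Log_\cl Y$ for some Tychonoff space $Y$.
\end{enumerate}
\end{thm}
\begin{proof}
(\ref{s1})$\:\Rig\:$(\ref{s2}): Let $\sbF$ be a frame for $\bL$ with distinct roots $r$ and $r'$. Choose $U,f,x$ as in Lemma~\ref{jankov}, with $f(x)=r$. For $b\neq r$, we have $x\in\cl(U_b\setminus\{x\})$. The same is true for $b=r$. Indeed, an open neighbourhood $V\subseteq U$ of $x$ contains a point of $U_{r'}$, and $V\setminus\{x\}$ is an open neighbourhood of that point, so it meets $U_r$.

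Redefine $f(x)$ to be the new root of $\sbF^\circ$. As $U\setminus\{x\}$ is open, the result is a $\cl$--morphism onto $\sbF^\circ$. So, $\sbF^\circ$ is a frame for $\bL$.

(\ref{s2})$\:\Rig\:$(\ref{s3}): Let $\sbE$ be a frame for $\bL$, and form $\sbF$ by making the points in its one-element clusters irreflexive. Then $\sbF$ is transitive and $\overline{\sbF}=\sbE$. By Theorem~\ref{main}, some zero-dimensional Hausdorff space $Y(\sbE)$ has an exact map onto $\sbF$. In the notation of Theorem~\ref{transfer}, $\overline{\sbG_a}$ is $(\sbE_a)^\circ$ if $a$ lies in a proper cluster, and is $\sbE_a$ otherwise. By (\ref{s2}), these are frames for $\bL$, so
\[
\bL\subseteq\Log_\cl Y(\sbE)\subseteq\Log\sbE.
\]
By the FMP, the sum of the spaces $Y(\sbE)$, one for each isomorphism type, has logic $\bL$.

The implications (\ref{s3})$\:\Rig\:$(\ref{s5})$\:\Rig\:$(\ref{s1}) are immediate.
\end{proof}

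By theorems of Bull and Segerberg (see \cite{CZ97}), the FMP is automatic for extensions of $\mathbf{S4.3}$ and for transitive logics of finite depth. The first case returns the characterization in \cite{BBLM18}. The second gives a classification in which the FMP need not be assumed.

\begin{cor}
An extension of\/ $\mathbf{S4}$ of finite depth is the logic of a Tychonoff space iff it is Zemanian.
\end{cor}

By \cite[Thm.~10.2]{LMR22}, the global consequence relation $\vdash_\bL$ of an extension $\bL$ of $\mathbf{S4}$ has a WEML iff $\bL$ extends $\mathbf{S4.2}$. As the spaces validating $\mathbf{S4.2}$ are the extremally disconnected ones, we also obtain:

\begin{cor}
An extension\/ $\bL$ of\/ $\mathbf{S4}$ with the FMP is the logic of an extremally disconnected Tychonoff space iff it is Zemanian and $\,\vdash_\bL$ has a WEML.
\end{cor}

\section{Super-Intuitionistic Logics}

The super-intuitionistic logic of a space is that of its Heyting algebra of open sets. A formula belongs to it iff the G\"{o}del translation of that formula is valid in the closure semantics. The same relationship holds for posets. A super-intuitionistic logic has the FMP if it is determined by finite posets.

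\begin{thm}\label{si}
Every super-intuitionistic logic with the FMP is the logic of a scattered zero-dimensional Hausdorff space.
\end{thm}
\begin{proof}
Given a finite poset, apply Theorem~\ref{main} to its strict order. By Corollary~\ref{strict}, the resulting space is scattered, and its modal logic in the closure semantics is that of the poset. The two therefore have the same super-intuitionistic logic. Now take the sum of these spaces over a set of finite posets that determines the given logic.
\end{proof}

Jankov's construction \cite{Jan68} yields $2^{\aleph_0}$ super-intuitionistic logics with the FMP. So, in contrast with the metrizable case, scattered Tychonoff spaces have $2^{\aleph_0}$ different logics.

\section{The Diamond}

The logic of the diamond extends $\mathbf{Grz}$, so Theorem~\ref{s4} already answers the question about (\ref{measurable}). In this instance one application of Lemma~\ref{lifting} is enough, and it produces a space of the least possible size.

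\begin{thm}\label{diamond}
There is a zero-dimensional Hausdorff space $Y$ of cardinality $\aleph_1$ such that $\Log_\cl Y$ is the logic of the diamond. No countable Tychonoff space has this logic.
\end{thm}
\begin{proof}
Let $H$ consist of distinct elements $h_B$ ($B\subseteq\omega_1$) and $i_\alpha$ ($\alpha<\omega_1$). As $|H|=2^{\aleph_1}$, the cube $2^H$ has a dense subset $S$ with $|S|\leq\aleph_1$, by the Hewitt--Marczewski--Pondiczery theorem \cite[Thm.~2.3.15]{Eng89}. Apply Lemma~\ref{lifting} with $\kappa=\omega$. For $\alpha<\omega_1$, let $\widetilde{\alpha}=\{h_B:\alpha\in B\}$ and define
\[
a_\alpha=v_{\widetilde{\alpha}}\quad\textup{and}\quad b_\alpha=v_{\widetilde{\alpha}\cup\{i_\alpha\}}.
\]
By Lemma~\ref{lifting}(\ref{l2}), for each $A\subseteq S$, the sets $\{\alpha:A\in a_\alpha\}$ and $\{\alpha:A\in b_\alpha\}$ differ only countably. So, if $t$ is a uniform ultrafilter on $\omega_1$, then
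\[
p=\{A:\{\alpha:A\in a_\alpha\}\in t\}=\{A:\{\alpha:A\in b_\alpha\}\in t\}
\]
defines a point of $\beta S$, which is the limit along $t$ of both families.

The clopen subset of $\beta S$ determined by $\{s:h_B\in s\}$ contains $a_\alpha$ iff it contains $b_\alpha$, iff $\alpha\in B$. It contains $p$ iff $B\in t$. The clopen set determined by $\{s:i_\alpha\in s\}$ separates $b_\alpha$ from $a_\alpha$. Consequently, the points listed in
\[
P=\{p\}\cup\{a_\alpha:\alpha<\omega_1\}\cup\{b_\alpha:\alpha<\omega_1\}
\]
are distinct, all except $p$ are isolated in $P$, and the trace of $p$ on each of the two families is a copy of $t$.

Fix a non-principal ultrafilter $w$ on $\omega$, and identify $P$ with its image in $\beta(S\times\omega)$ under $u\mapsto u\otimes w$. This image consists of non-principal ultrafilters. Let $Y=P\cup(S\times\omega)$, so $|Y|=\aleph_1$. The points of $S\times\omega$ are isolated, and each member of $P$ is its own trace on $S\times\omega$. Send $p$ to the bottom of the diamond, the two families to its two atoms, and $S\times\omega$ to its top. By (\ref{exact}), this is an exact map onto the strict order of the diamond, and Corollary~\ref{strict} applies.

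Now suppose that a countable Tychonoff space has the logic of the diamond. By Lemma~\ref{jankov}, some open subspace $U$ has a $\cl$--morphism onto the diamond. As the diamond validates $\mathbf{S4.2}$, the space $U$ is extremally disconnected. Let $A$ and $B$ be the fibres over the atoms, so neither meets the closure of the other. Being countable and regular, $U$ is hereditarily normal, whence $A$ and $B$ lie in disjoint open sets. These have disjoint closures in $U$, by extremal disconnectedness. But the fibre over the root is contained in $\cl A\cap\cl B$, a contradiction.
\end{proof}

If ZFC is consistent, then it does not prove the existence of a measurable cardinal. By Theorem~\ref{diamond}, it therefore does not prove the variant of (\ref{measurable}) in which `normal' is replaced by `Tychonoff'. In the other direction, (\ref{measurable}) shows that the spaces in Theorem~\ref{s4} cannot all be chosen normal unless a measurable cardinal exists.

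\end{document}
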